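\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\pp}{\mathbb P}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ddc}{\frac{i}{2\pi}\partial\overline{\partial}}

\title{Euler's identity, and Seshadri constants of fake projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Di Cerbo's theorem that an ample line bundle of self-intersection $k^{2}$ on a fake projective plane has Seshadri constant $k$ at every point. Instead of bounding the genus of a curve by means of the Toledo invariant, we differentiate its equation and apply Euler's identity and the Cauchy--Schwarz inequality. Like the original proof, ours uses the fact that the fundamental group comes from a division algebra.
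\end{abstract}

\section{Introduction and Preliminaries}

Let $L$ be an ample line bundle on a smooth projective surface $X$. Following Demailly \cite{Dem92}, its Seshadri constants are the numbers
\[
\epsilon(L,x)=\inf_{C\ni x}\frac{L\cdot C}{\mult_{x}(C)},\qquad \epsilon(L)=\inf_{x\in X}\epsilon(L,x),
\]
where $C$ runs over the reduced irreducible curves through $x$. Di Cerbo \cite{DiC17} proved that on a fake projective plane they all equal $\sqrt{L^{2}}$, just as on $\pp^{2}$.

The heart of his proof is the inequality
\begin{equation}\label{goal}
m(m-1)<d(d+1)
\end{equation}
for a point of multiplicity $m$ on a curve of degree $d$. He bounds the geometric genus of the curve from above by adjunction and an estimate for the $\delta$-invariant, and from below by Toledo's rigidity theorem \cite{Tol89}. He then excludes equality by quoting the absence of totally geodesic curves in arithmetic ball quotients of the second type \cite{MT15}. The same lower bound for the genus, with its equality case, can be drawn from Yau's Schwarz lemma, as in Catanese--Keum \cite[proof of Lemma 2.5]{CK18}.

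We keep \eqref{goal} as the target, but reach it directly from the equation of the curve. A curve of degree $d$ in $\pp^{2}$ is cut out by a homogeneous polynomial of degree $d$, and counting the zeros of a partial derivative along the curve gives $m(m-1)\leq d(d-1)$. On a fake projective plane, a curve of degree $d$ is cut out by a homogeneous function of degree $-d$, and the same count produces $d(d+1)$. The error term has the right sign by the Cauchy--Schwarz inequality. This one computation replaces both genus bounds, so we need neither Toledo's theorem nor a Schwarz lemma, and neither adjunction nor $\delta$-invariants. The equality case is excluded by taking the commutator of two matrices.

The computation is modeled on Pl\"ucker's formula for the class of a plane curve and on the curvature proof of the Pl\"ucker formulas \cite[Chapter 2, Section 4]{GH78}. The inequality it yields is known, and is a form of the relative proportionality of Hirzebruch and H\"ofer \cite{BHH87}. The idea of making it strict through the arithmetic of the lattice is Di Cerbo's. We also retain the two structural results on which his proof rests: uniformization by the ball, and Theorem \ref{division} below, which comes from the classification of fake projective planes. An example at the end of the paper shows that uniformization and the Chern numbers alone would not suffice.

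Sections \ref{FPP} and \ref{coordinates} state these two results and set up homogeneous coordinates. Section \ref{curves} proves \eqref{goal}, and Section \ref{final} deduces the values of the Seshadri constants.

\subsection{Fake Projective Planes}\label{FPP}

\begin{defn}
A smooth projective surface $X$ of general type is called a fake projective plane if $c_{2}(X)=3$ and $p_{g}(X)=0$.
\end{defn}

From now on $X$ is such a surface. The following facts are standard, see \cite{BHPV04}. We have $b_{1}=0$, $b_{2}=1$ and $K_{X}^{2}=9$. The group $\operatorname{Pic}(X)=H^{2}(X;\Z)$ is generated modulo torsion by an ample line bundle $L_{1}$ with $L_{1}^{2}=1$. In particular, numerically trivial line bundles are torsion. Writing $\equiv$ for numerical equivalence, we have $K_{X}\equiv 3L_{1}$, and every ample line bundle is numerically equivalent to $kL_{1}$ for some integer $k\geq 1$. The \emph{degree} of a curve $C$ is the positive integer $d=L_{1}\cdot C$, so that $C\equiv dL_{1}$.

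By Yau's theorem \cite{Yau77}, we have $X=\Gamma\backslash\B$, where $\B\subset\C^{2}$ is the unit ball and $\Gamma\subset\mathrm{PU}(2,1)$ is a cocompact lattice acting freely. We need one further property of $\Gamma$.

\begin{thm}[\cite{Kli03,Yeu04,PY07,CS10}]\label{division}
There exist a subring $D\subset M_{3}(\C)$, all of whose nonzero elements are invertible matrices, and a finite index subgroup $\Gamma_{0}\subset\Gamma$, all of whose elements are represented by matrices in $D$.
\end{thm}

Precisely, $\Gamma$ is an arithmetic lattice in the unitary group of a cubic division algebra $D$ over a number field $\ell$, and $D\subset D\otimes_{\ell}\C\cong M_{3}(\C)$. See \S\S 1.2, 1.3 and 1.5 of the revised version of \cite{PY07}. The last matrix algebra cases were eliminated by Cartwright and Steger with the help of a computer.

\subsection{Homogeneous equations of curves}\label{coordinates}

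Set
\[
h(z)=|z_{0}|^{2}-|z_{1}|^{2}-|z_{2}|^{2},\qquad \Omega=\{z\in\C^{3}: h(z)>0\}.
\]
We identify $\B=\Omega/\C^{*}$ with the slice $z_{0}=1$. Let $\pi:\Omega\to X$ be the projection, and let $\widetilde{\Gamma}$ be the preimage of $\Gamma$ in the unitary group of $h$. The invariant metric $\|dz_{1}\wedge dz_{2}\|^{2}=h^{3}$ on $K_{\B}$ descends to $K_{X}$. Its Chern form is $3\omega$, where $\omega=-\ddc\log h$. Hence a curve $C$ of degree $d$ satisfies
\begin{equation}\label{degree}
\int_{C}\omega=\frac{1}{3}K_{X}\cdot C=d.
\end{equation}

On row vectors $\xi=(\xi_{0},\xi_{1},\xi_{2})$ we use the Hermitian form
\[
Q(\xi,\eta)=-\xi_{0}\overline{\eta}_{0}+\xi_{1}\overline{\eta}_{1}+\xi_{2}\overline{\eta}_{2},\qquad Q(\xi)=Q(\xi,\xi).
\]
It is dual to $-h$, so $Q(\xi\gamma)=Q(\xi)$ for $\gamma\in\widetilde{\Gamma}$. For $z\in\B$,
\begin{equation}\label{positive}
Q\ \text{ is positive definite on the plane }\ z^{\perp}=\{\xi:\xi\cdot z=0\}.
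\end{equation}
Indeed, on this plane $\xi_{0}=-\xi_{1}z_{1}-\xi_{2}z_{2}$, and so $Q(\xi)\geq h(z)(|\xi_{1}|^{2}+|\xi_{2}|^{2})$.

The next lemma is the usual description of a divisor by an automorphic form.

\begin{lem}\label{equation}
Let $C\subset X$ be a curve of degree $d$. There is a holomorphic function $F$ on $\Omega$, homogeneous of degree $-d$ and with divisor $\pi^{*}C$, such that for every $\gamma\in\widetilde{\Gamma}$ we have $F\circ\gamma=c_{\gamma}F$ with $c_{\gamma}$ a constant of modulus one.
\end{lem}

\begin{proof}
Since $3C-dK_{X}$ is torsion, for some $n\geq 1$ there is a section $s$ of $ndK_{X}$ with divisor $3nC$. As $\B$ is simply connected, we can extract a root and write the pullback of $s$ as $f^{3n}(dz_{1}\wedge dz_{2})^{nd}$ with $f$ holomorphic on $\B$. Put $F(z)=z_{0}^{-d}f(z/z_{0})$. Then $(|F|^{2}h^{d})^{3n}=\|s\|^{2}\circ\pi$, because the two sides agree on the slice $z_{0}=1$ and are invariant under scaling. Thus $|F\circ\gamma|=|F|$, and the holomorphic function $(F\circ\gamma)/F$ is a constant of modulus one.
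\end{proof}

\section{Multiplicities of curves on fake projective planes}\label{curves}

Fix a reduced irreducible curve $C\subset X$ of degree $d$. We first show that $C$ is not totally geodesic. This is well known, see \cite[p.~901]{MT15} and \cite[Lemma 2.2]{DiC17}. We prove it directly, using only the absence of zero divisors in $D$.

\begin{lem}\label{noline}
The preimage of $C$ in $\B$ contains no nonempty open subset of a complex line.
\end{lem}

\begin{proof}
Otherwise, by the identity principle, it contains a whole disc $\Delta=\{z\in\B:\xi\cdot z=0\}$ with $\xi\neq0$. Let $S$ be the stabilizer of $\Delta$ in $\Gamma_{0}$. If $a,b\in D$ represent elements of $S$, then $\xi a$ and $\xi b$ are multiples of $\xi$, so
\[
\xi(ab-ba)=0.
\]
Thus $ab-ba$ is a singular matrix in $D$, and so it is zero. Hence $S$ is abelian.

Choose a compact set $P\subset\B$ with $\Gamma_{0}P=\B$. The $\Gamma_{0}$-translates of $\Delta$ are irreducible components of the preimage of $C$, so only finitely many of them meet $P$, say $\gamma_{1}\Delta,\dots,\gamma_{r}\Delta$. Given $z\in\Delta$, take $\gamma\in\Gamma_{0}$ with $\gamma z\in P$. Then $\gamma\Delta=\gamma_{j}\Delta$ for some $j$, and $\gamma_{j}^{-1}\gamma\in S$ moves $z$ into the compact set $\Delta\cap\gamma_{j}^{-1}P$. Therefore $S\backslash\Delta$ is a compact Riemann surface. Its fundamental group $S$ is abelian, so it is a sphere or a torus. But neither is covered by a disc.
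\end{proof}

We now differentiate the equation of $C$.

\begin{prop}\label{bound}
If $C$ has multiplicity $m$ at a point $x$, then $m(m-1)<d(d+1)$. Equivalently, $m\leq d$.
\end{prop}

\begin{proof}
Take $F$ as in Lemma \ref{equation}, and let $\nabla F$ be the row vector of its three partial derivatives. It is homogeneous of degree $-(d+1)$, and $\nabla F(\gamma z)\gamma=c_{\gamma}\nabla F(z)$ for $\gamma\in\widetilde{\Gamma}$. Consequently
\[
h^{d+1}\,Q(\nabla F)
\]
descends to a function on $X$. Let $u$ be its pullback under the normalization map $\nu:\overline{C}\to C\subset X$. We count the zeros of $u$.

Given $p\in\overline{C}$, choose a coordinate $t$ on a small disc centered at $p$ and a lift $z(t)\in\B$ of $\nu$. Since $C$ is reduced, $\nabla F$ does not vanish over its smooth points. So we can write
\[
\nabla F(z(t))=t^{a_{p}}\xi(t)
\]
with $\xi$ holomorphic and nowhere zero, and $a_{p}=0$ for all but finitely many $p$. Because $F(z(t))=0$, Euler's identity gives $\xi\cdot z=0$ and the chain rule gives $\xi\cdot z'=0$. Differentiating the first relation and subtracting the second, we find $\xi'\cdot z=0$. Thus both $\xi$ and $\xi'$ lie in the plane $z^{\perp}$, where $Q$ is positive definite by \eqref{positive}. It follows that $Q(\xi)>0$ and, by the Cauchy--Schwarz inequality,
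\begin{equation}\label{CS}
\kappa:=\ddc\log Q(\xi)=\frac{Q(\xi)Q(\xi')-|Q(\xi',\xi)|^{2}}{Q(\xi)^{2}}\cdot\frac{i}{2\pi}\,dt\wedge d\overline{t}\ \geq\ 0.
\end{equation}
Moreover, $\kappa$ is not identically zero. If it were, $\xi'$ would be everywhere proportional to $\xi$, so the direction of $\xi(t)$ would be constant. The nonconstant map $z(t)$ would then take values in the line $\xi(0)\cdot z=0$, contradicting Lemma \ref{noline}.

Since $u=|t|^{2a_{p}}h(z)^{d+1}Q(\xi)$ near $p$, and $\ddc\log|t|^{2}$ is the Dirac mass $[p]$, we have the equality of currents
\[
\ddc\log u=\sum_{p}a_{p}[p]-(d+1)\nu^{*}\omega+\kappa.
\]
In particular, the local forms \eqref{CS} glue to a smooth form on $\overline{C}$. The left side has total integral zero by Stokes' theorem, so \eqref{degree} gives
\begin{equation}\label{plucker}
\sum_{p}a_{p}=d(d+1)-\int_{\overline{C}}\kappa<d(d+1).
\end{equation}

Finally, for $p\in\nu^{-1}(x)$, let $m_{p}$ be the order of vanishing of $z(t)-z(0)$. These are the multiplicities of the branches of $C$ at $x$, and they add up to $m$. As $F$ vanishes to order $m$ at $z(0)$, its partial derivatives vanish there to order at least $m-1$. Hence $a_{p}\geq(m-1)m_{p}$, and the left side of \eqref{plucker} is at least $m(m-1)$.
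\end{proof}

\section{The Seshadri constants}\label{final}

\begin{thm}[Di Cerbo, \cite{DiC17}]\label{main}
If $L$ is an ample line bundle on a fake projective plane $X$ and $L^{2}=k^{2}$ with $k>0$, then $\epsilon(L,x)=\epsilon(L)=k$ for every $x\in X$.
\end{thm}

\begin{proof}
We have $L\equiv kL_{1}$. If $C$ is a reduced irreducible curve of degree $d$ through $x$, Proposition \ref{bound} gives
\[
L\cdot C=kd\geq k\mult_{x}(C).
\]
Hence $\epsilon(L,x)\geq k$.

The opposite inequality is the standard dimension count. For $n\geq4$, Serre duality gives $h^{2}(nL_{1})=0$, so by Riemann--Roch
\[
h^{0}(nL_{1})\geq 1+\frac{n(n-3)}{2}=\binom{n-1}{2}>\binom{n-2}{2}.
\]
Vanishing to order $n-3$ at $x$ imposes at most $\binom{n-2}{2}$ linear conditions, so some $E\in|nL_{1}|$ has $\mult_{x}(E)\geq n-3$. Summing over the components of $E$, we obtain $kn=L\cdot E\geq(n-3)\,\epsilon(L,x)$. Letting $n\to\infty$ gives $\epsilon(L,x)\leq k$.
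\end{proof}

Since $K_{X}^{2}=9$, we recover the following special case.

\begin{cor}\label{canonical}
The canonical bundle of a fake projective plane has Seshadri constant $3$ at every point.
\end{cor}

We close with a comment on Theorem \ref{division}. It was used only to make \eqref{plucker} strict, and without it the argument gives $m\leq d+1$. This borderline case does occur on a ball quotient with the same Chern numbers. The Cartwright--Steger surface $Y$ has $K_{Y}^{2}=3c_{2}=9$ and $b_{1}=2$, and its lattice comes from a matrix algebra. It contains an irreducible totally geodesic curve $E_{3}$ with $K_{Y}\cdot E_{3}=E_{3}^{2}=9$ and with a point $y$ of multiplicity four, see \cite{CKY17} and \cite[Section 1]{Keu18}. These are the values $d=3$ and $m=4$, and they give $\epsilon(K_{Y},y)\leq 9/4$. Any proof of Corollary \ref{canonical} must therefore use a property that distinguishes $X$ from $Y$. We do not know whether the vanishing of $b_{1}$ can be exploited for this purpose without passing through Theorem \ref{division}.

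\end{document}
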